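# Exact ground states of a two-component BEC in a narrow channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find ground states of a two-component Bose-Einstein condensate in the lowest Landau level of a narrow channel, minimizing the mean-field energy over all wavefunctions. For equal intra- and inter-component couplings $\beta=\beta_m<6.59$ we solve the problem completely. In open regions on both sides of this line the ground state is a vortex-free counterflow, a phase absent from the earlier variational diagram. We locate its continuous transition to the uniform state and its first-order transition to interlaced vortex rows. At any interaction strength the components separate macroscopically when $\beta_m>2\beta$, and the constant 2 cannot be lowered to 1.83.

## I. Introduction

Raman lasers can make neutral atoms move as if they were charges in a magnetic field [1]. The field occupies a strip of limited width, which raises the question of how a condensate accommodates flux in a channel. For one component, variational and numerical work finds a uniform state, then a density wave, then a growing number of vortex rows [2–4]. There are also rigorous asymptotics for strongly anisotropic traps [5].

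Wei and Mueller [6] extended the channel problem to two components. Using trial functions that are even or odd in momentum, they found density waves and vortex rows at weak coupling, and interlocking lattices at strong coupling. When the inter-component repulsion dominates, they reported phase separation on a microscopic scale. Their energies are upper bounds, so they do not establish which states are ground states.

More is known in the plane. Mueller and Ho [7] proposed a sequence of two-component lattices, and simulations show vortex sheets in the immiscible regime [8]. Luo and Wei [9] proved the Mueller–Ho classification among lattices, for coupling ratios between 0 and 1. For one component, Di Fratta and Slastikov [10] showed that the triangular lattice gives the optimal bulk interaction coefficient among all states. These theorems do not cover a channel a few magnetic lengths wide, or the competition between stripes and phase separation.

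Here we prove lower bounds for the model of Ref. [6] that hold for every wavefunction and every channel length, and we find the states that attain them. We confirm part of the variational diagram and correct it in two ways.

- In open regions of the diagram, the components move to opposite sides of the channel and flow in opposite directions, without vortices. No trial state of Ref. [6] is a ground state there. The nearest analog we know is the one-component biased phase of a flux ladder [11].
- Sufficiently strong inter-component repulsion always produces macroscopic domains, rather than microscopic ones.

## II. Model

We use the Hamiltonian and the dimensionless couplings $\beta,\beta_m\ge0$ of Ref. [6], with equal populations of $\sigma=\uparrow,\downarrow$. In scaled coordinates, a condensate of period $L$ is

$$\psi_\sigma(x,y)=\sum_{K\in 2\pi\mathbb Z/L}c_\sigma(K)e^{iKx}u_K(y),\qquad u_K=\pi^{-1/8}e^{-(y-K)^2/4},$$

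with $\sum_K|c_\sigma|^2=1$. An atom of momentum $K$ is centered at $y=K$. We write $\rho_\sigma=|\psi_\sigma|^2$, $\rho=\rho_\uparrow+\rho_\downarrow$ and $f_\sigma(x)=\sum_Kc_\sigma(K)e^{iKx}$. Brackets $\langle\cdot\rangle$ denote the average over $x$.

The energy per particle is

$$E=\tfrac12(T_\uparrow+T_\downarrow)+\tfrac\beta4(I_{\uparrow\uparrow}+I_{\downarrow\downarrow})+\tfrac{\beta_m}2I_{\uparrow\downarrow},\tag{1}$$

where $T_\sigma=\sum_KK^2|c_\sigma|^2$ and $I_{\sigma\tau}=\langle\int dy\,\rho_\sigma\rho_\tau\rangle$. Gaussian integration gives three equivalent forms:

$$I_{\sigma\tau}=\sum_Q\Big|\sum_{K_1+K_2=Q}e^{-(K_1-K_2)^2/8}c_\sigma(K_1)c_\tau(K_2)\Big|^2,\tag{2}$$

$$I_{\sigma\tau}=\sum_{K,p,q}e^{-(p^2+q^2)/4}c_\sigma(K+q)\bar c_\sigma(K)\bar c_\tau(K+p+q)c_\tau(K+p),\tag{3}$$

$$I_{\sigma\tau}=\langle|F_{\sigma\tau}|^2\rangle,\qquad F_{\sigma\tau}(x)=\sqrt{2/\pi}\int dt\,e^{-2t^2}f_\sigma(x+t)f_\tau(x-t).\tag{4}$$

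Finite $T_\sigma$ implies $\sum|c_\sigma|<\infty$, so these sums converge absolutely.

Let $E_0(\beta,\beta_m)$ be the infimum of $E$ over all $L$ and all coefficients. A *ground state* is a state with $E=E_0$. We identify states that differ by a translation or by a constant phase in each component. For a single normalized component, put $E_1(\beta)=\inf(T+\beta I)$.

The ansatz of Ref. [6] imposes $|c_\sigma(K)|=|c_\sigma(-K)|$. We impose no symmetry.

## III. Results at small $\beta,\beta_m$

The uniform state $f_\uparrow=f_\downarrow=1$ has energy $E_U=(\beta+\beta_m)/2$. For $\beta_m\ge2$ define

$$\kappa=\ln(\beta_m/2),\qquad K_0=\sqrt\kappa,\qquad \epsilon=\beta-\beta_m,\qquad\gamma=4/\beta_m-1,$$

and $u_\pm=u_{\pm K_0}$. The *counterflow state* and its energy are

$$f_\uparrow=e^{iK_0x},\quad f_\downarrow=e^{-iK_0x},\qquad E_C=1+\frac\beta2+\ln\frac{\beta_m}2.\tag{5}$$

Its components have no zeros and are centered at $y=\pm K_0$. Exchanging them gives a degenerate mirror image.

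Our starting point is the exact identity

$$E=E_C+X+\tfrac\epsilon4\,(I_{\uparrow\uparrow}+I_{\downarrow\downarrow}-2),\tag{6}$$

where

$$X=\frac12\sum_{\sigma,K}\varphi(K)|c_\sigma(K)|^2+\frac{\beta_m}4\Big\langle\int dy\,(\rho-\rho_*)^2\Big\rangle,\qquad\rho_*=u_+^2+u_-^2,$$

$$\varphi(K)=K^2+\beta_m\big[e^{-(K-K_0)^2/4}+e^{-(K+K_0)^2/4}\big]-\kappa-\beta_m-2 .$$

Let $\kappa_*\approx1.193$ be the positive root of $4e^{3\kappa/4}=2e^\kappa+\kappa+2$, and put $\beta_*=2e^{\kappa_*}\approx6.59$. Appendix A derives Eq. (6) and shows that, for $2\le\beta_m<\beta_*$, $\varphi$ is positive except for zeros at $\pm K_0$. In particular $X\ge0$.

**Theorem 1 (equal couplings).** *For $2<\beta=\beta_m<\beta_*$ we have $E_0=E_C$. The ground states are exactly*

$$f_\uparrow=\cos\tfrac\theta2\,e^{iK_0x}+\sin\tfrac\theta2\,e^{-iK_0x},\qquad f_\downarrow=-\sin\tfrac\theta2\,e^{iK_0x}+\cos\tfrac\theta2\,e^{-iK_0x},\tag{7}$$

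*with $0\le\theta\le\pi$.*

For $0<\theta<\pi$ each component has one row of vortices, at $y=\pm K_0^{-1}\ln\tan(\theta/2)$. The choice $\theta=\pi/2$ is the interlaced $(2,2)$ state of Ref. [6]. As $\theta\to0$ the rows leave the channel at no cost in energy, and the counterflow remains. Unequal couplings lift this degeneracy.

**Theorem 2 (counterflow).** *In each of the following cases $E_0=E_C$, and the only ground states are (5) and its mirror image.*

*(a) $0<\kappa<2/3$ and $0<\epsilon\le(1-\kappa)(2-3\kappa)/10$.*

*(b) $\beta_m\ne4$ lies in a compact interval $J\subset(2,\beta_*)$, and $0<\epsilon/\gamma\le\eta$, where $\eta>0$ depends only on $J$.*

The counterflow therefore lies on the side $\beta_m<\beta$ when $\beta_m<4$, and on the side $\beta_m>\beta$ when $\beta_m>4$. In both regions one Fourier coefficient per component is exact.

Degenerate perturbation theory would not prove this, since slow spin textures cost arbitrarily little energy in a long channel. Appendices B and C give estimates that are uniform in $L$.

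**Theorem 3 (vortex rows).** *For $J$ as above there are $\eta,C>0$ such that, if $\beta_m\in J$, $|\epsilon|\le\eta$ and $\epsilon\gamma<0$,*

$$E_C+\tfrac14\epsilon\gamma-C\epsilon^2\le E_0\le E_C+\tfrac14\epsilon\gamma .$$

*Every state with $E\le E_C+\epsilon\gamma/4$ has the form $\psi_\sigma=A^+_\sigma(x)u_++A^-_\sigma(x)u_-+r_\sigma$, where*

- *the mean squares of $\|r_\sigma\|_{L^2(dy)}$, of $(e^{\mp iK_0x}A_\sigma^\pm)'$ and of $\sum_\sigma A^+_\sigma\bar A^-_\sigma$ are at most $C\epsilon^2$;*
- *the mean square of $|A_\sigma^\pm|^2-\frac12$ is at most $C|\epsilon/\gamma|$.*

For $|\epsilon|\ll|\gamma|$, such a state is close to the interlaced rows $\theta=\pi/2$ along most of the channel. By Theorems 2 and 3, $\partial E_0/\partial\beta$ jumps by $|\gamma|/4$ across the diagonal. The segment $2<\beta=\beta_m<\beta_*$ is thus a first-order transition, except at $\beta=4$, where the two phases exchange sides.

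**Theorem 4 (uniform state).** *In the closed quadrilateral with vertices $(\beta,\beta_m)=(0,0)$, $(5.6,0)$, $(2.2,2)$, $(2,2)$, the uniform state is the only ground state. It is never a ground state for $\beta_m>2$.*

The proof is in Appendix D. Since $\beta_m\ge2+2\kappa$, Theorem 2(a) covers all of $2<\beta_m<\beta\le2.2$. For $2<\beta\le2.2$ the uniform phase therefore ends exactly at $\beta_m=2$. The transition is continuous: just above it, $K_0^2\simeq(\beta_m-2)/2$ and $E_0-E_U\simeq-(\beta_m-2)^2/8$.

## IV. Results at large $\beta,\beta_m$

If each component occupies half the length of the channel, the energy tends to $E_1(\beta)$ as $L\to\infty$. To say when this is optimal, define

$$\beta_s(\beta)=\begin{cases}\beta,&0<\beta\le2,\\ 4.5\beta-7,&2\le\beta\le2.8,\\ 2\beta,&\beta\ge2.8.\end{cases}$$

**Theorem 5 (macroscopic separation).** *If $\beta_m\ge\beta_s(\beta)$, then $E_0=E_1(\beta)$, and $E_1(\beta)=\beta$ for $\beta\le2.8$.*

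*If $\beta_m>\beta_s(\beta)$, fix any $\ell,\eta>0$. Along every sequence with $E\to E_0$, the fraction of intervals of length $\ell$ on which both $\int|f_\uparrow|^2$ and $\int|f_\downarrow|^2$ exceed $\eta$ tends to zero.*

In particular, no pattern of finite period is a ground state when $\beta_m>2\beta$, however large $\beta$ is. Theorems 4 and 5 give the complete diagram for $\beta\le2$: uniform for $\beta_m\le\beta$, and macroscopically separated for $\beta_m>\beta$.

The factor 2 comes from Bose exchange. Merging the two components into one doubles the weight of their overlap in the interaction energy. The factor is within 10% of the best possible.

**Theorem 6 (stripes).** *For fixed $0\le\alpha\le1.83$ and all sufficiently large $\beta$, a striped state has lower energy than macroscopic separation, so that $E_0(\beta,\alpha\beta)<E_1(\beta)$.*

Since $E_0$ is nondecreasing in $\beta_m$ and never exceeds $E_1$, there is a single threshold above which $E_0=E_1$. At large $\beta$ it lies between $1.83\beta$ and $2\beta$. This supports the stripes found at $\beta_m/\beta=1.5$ in Ref. [6], and shows that they end soon afterwards. Both theorems are proved in Appendix E.

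## V. Summary and Conclusions

We have determined mean-field ground states of the two-component channel without an ansatz. The results apply to the common experimental case of nearly equal scattering lengths. Fix $\beta_m/\beta$ slightly below 1 and increase the couplings. The cloud is uniform up to $\beta_m=2$. It then splits continuously into two counterflowing streams, and vortex rows appear only near $\beta_m=4$. The splitting would be visible in spin-resolved images.

Several questions remain open. The constants in Theorems 2(a) and 4 are not optimized, and those in Theorems 2(b) and 3 are not computed. The value $\beta_*$ limits our method and need not be a transition. Theorem 3 does not establish exact periodicity. Finally, the counterflow has lower energy than the uniform and $(2,2)$ states throughout $2<\beta_m<\beta<4$. We expect it to be the ground state on this whole triangle, but have proved this only on the part covered by Theorem 2.

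## Appendix A: Equal couplings

We complete a square in the density, as in Thomas–Fermi theory. With $(a,b)=\langle\int ab\,dy\rangle$, Eq. (1) reads

$$E=\tfrac12(T_\uparrow+T_\downarrow)+\tfrac{\beta_m}4(\rho,\rho)+\tfrac\epsilon4(I_{\uparrow\uparrow}+I_{\downarrow\downarrow}).$$

Expand $(\rho,\rho)$ about $\rho_*$, using

$$(\rho_\sigma,u_\pm^2)=\sum_K|c_\sigma|^2e^{-(K\mp K_0)^2/4},\qquad(\rho_*,\rho_*)=2+2e^{-\kappa},\qquad\beta_me^{-\kappa}=2.$$

This gives Eq. (6).

As a function of $w=K^2$,

$$\varphi=w+4e^{(3\kappa-w)/4}\cosh(\sqrt{\kappa w}/2)-\kappa-2e^\kappa-2.$$

Both $\varphi$ and $\varphi_w$ vanish at $w=\kappa$. Expanding the cosh gives

$$\varphi_{ww}=\frac{e^{(3\kappa-w)/4}}4\sum_{j\ge0}\frac{(\kappa w/4)^j}{(2j)!}\Big[1-\frac\kappa{2j+1}+\frac{\kappa^2}{4(2j+1)(2j+3)}\Big].\tag{A1}$$

For $\kappa=0$ this is positive, so $\varphi>0$ for $w>0$. For $0<\kappa<3$ all brackets with $j\ge1$ are positive. Hence there is $w_0\ge0$ with $\varphi_{ww}<0$ on $[0,w_0)$ and $\varphi_{ww}>0$ on $(w_0,\infty)$.

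Consider $\varphi(0)=4e^{3\kappa/4}-2e^\kappa-\kappa-2$ as a function of $\kappa$. It starts with zero value and slope, is first convex and then concave, and tends to $-\infty$. It is therefore positive exactly for $0<\kappa<\kappa_*$.

In that range $\kappa>w_0$, since otherwise concavity would give $\varphi(0)<0$. Convexity gives $\varphi>0$ on $[w_0,\infty)$, apart from a nondegenerate minimum at $w=\kappa$. Concavity then gives $\varphi>0$ on $[0,w_0]$.

*Proof of Theorem 1.* At $\epsilon=0$ we have $E\ge E_C$, with equality exactly when $X=0$. The first term of $X$ vanishes only if $(f_\uparrow,f_\downarrow)=\mathbf ae^{iK_0x}+\mathbf be^{-iK_0x}$ with $\mathbf a,\mathbf b\in\mathbb C^2$. The functions $u_+^2,u_-^2,u_+u_-$ are linearly independent. So $\rho=\rho_*$ exactly when $\mathbf a,\mathbf b$ are orthonormal. Up to phases and a translation, this is Eq. (7). ∎

On the family (7), Eq. (2) gives

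$$I_{\uparrow\uparrow}+I_{\downarrow\downarrow}-2=\gamma\sin^2\theta.\tag{A2}$$

## Appendix B: An explicit bound on the self-interaction

**Lemma 1.** *Let $0\le\kappa<2/3$ and $\Lambda=1.8/(2-3\kappa)$. Every normalized component satisfies*

$$I\ge1-\frac{8\Lambda+2}{1-\kappa}\sum_K\varphi(K)|c(K)|^2 .$$

We bound $I$ below by a local one-dimensional functional, then add a total derivative that makes the integrand nonnegative. Inequalities similar to (B2), for real functions, occur in second-order models of phase transitions [12].

*Step 1: reduction to a local functional.* Define

$$g(x)=\sum_Kc(K)e^{(\kappa-K^2)/4}e^{iKx},\qquad n=|g|^2,\qquad\delta=n-1,$$

$$s=|g'|^2-\kappa n,\qquad h=g''+\kappa g,\qquad Z=g'^2+\kappa g^2.$$

Equation (2) becomes $I=\sum_Qe^{z}|\widehat{g^2}(Q)|^2$, with $z=Q^2/4-\kappa\ge-2/3$. By Jensen's inequality,

$$e^z-1-z=z^2\int_0^1(1-t)e^{tz}dt\ge\tfrac12z^2e^{z/3}.\tag{B1}$$

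Since $e^{-2/9}>0.8$, we have $e^z\ge1+z+\frac25z^2$. Parseval's identity then gives

$$I\ge\big\langle n^2+ns+\tfrac1{10}|gh+Z|^2\big\rangle .$$

In Step 2 we prove

$$\langle\mathcal L\rangle\ge0,\qquad\mathcal L=\delta^2+\delta s+\Lambda|h|^2+\tfrac1{10}|gh+Z|^2.\tag{B2}$$

It follows that $I\ge\langle2n+s-\Lambda|h|^2\rangle-1$. With $\xi=K^2-\kappa$, this reads

$$I\ge1-\sum_KV(\xi)|c(K)|^2,\qquad V(\xi)=2-(2+\xi-\Lambda\xi^2)e^{-\xi/2}.\tag{B3}$$

*Step 2: proof of (B2).* Put $\chi=\frac15\min(s+\delta,1)$. The function $n'\chi$ is periodic and Lipschitz, so $\langle(n'\chi)'\rangle=0$.

Let $m=\frac15$ where $s+\delta<1$, and $m=0$ elsewhere. Almost everywhere,

$$n''=2s+2\,\mathrm{Re}\,\bar gh,\qquad\chi'=m\,[\,2\,\mathrm{Re}\,\bar g'h+(1-2\kappa)n'\,],$$

$$|Z|^2=s^2+\kappa n'^2,\qquad g\bar Z=n'\bar g'-s\bar g .$$

The terms of $\mathcal L+(n'\chi)'$ that contain $h$ are therefore

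$$D|h|^2+2\,\mathrm{Re}\,[h(a\bar g+bn'\bar g')],\qquad D=\Lambda+\tfrac n{10},\quad a=\chi-\tfrac s{10},\quad b=m+\tfrac1{10}.$$

Minimizing over $h$ gives $\mathcal L+(n'\chi)'\ge\mathcal A+\mathcal Bn'^2$, where

$$\mathcal A=\delta^2+(\delta+2\chi)s+\tfrac1{10}s^2-\nu a^2,\qquad\mathcal B=\tfrac\kappa{10}+m(1-2\kappa)-\frac{b(a+b|g'|^2)}D .$$

Here $\nu=n/D\le10n/(9+n)$, because $\Lambda\ge0.9$.

*Case $s+\delta<1$.* Here $|g'|^2+(1-\kappa)n<2$, so $n<6$ and $\nu<5$. Also $a=(2\delta+s)/10$. Thus

$$\mathcal A\ge\delta^2+\tfrac75\delta s+\tfrac12s^2-\tfrac1{20}(2\delta+s)^2=\tfrac1{20}(4\delta+3s)^2\ge0.$$

Moreover,

$$10(a+b|g'|^2)=4|g'|^2+(2-\kappa)n-2\le6-(2-3\kappa)n\le6.$$

Hence $\mathcal B\ge(2-3\kappa)/10-0.18/\Lambda=0$.

*Case $s+\delta\ge1$.* Put $r=s+n-2\ge0$ and $v=2-s=n-r$. Then

$$100\mathcal A=10[1+(v+1)^2]+100nr-\nu v^2,\qquad100\mathcal B=\frac{10\kappa\Lambda-2}D\ge-\frac2D.$$

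Using $n'^2\le4n|g'|^2\le4n(2+r)$ and $8\nu\le9n$, we obtain

$$100(\mathcal A+\mathcal Bn'^2)\ge(10-\nu)v^2+20v+20+91nr-18n.$$

The right side is positive in each of three subcases:

- If $v\ge0$ and $n\le1$, use $18n<20$.
- If $v\ge0$ and $n\ge1$, use $18n=18v+18r\le20v+91nr$.
- If $v<0$, then $r>n$ and $(10-\nu)v^2+20v\ge-100/(10-\nu)\ge-10-10n/9$. The right side is at least $10-20n+91n^2>0$.

This proves (B2).

*Step 3: comparison of $V$ with $\varphi$.* Let $\Phi(\xi)=4e^{-\xi/4}-4+\xi$. Equation (A1) gives $\varphi_{ww}\ge(1-\kappa)e^{\kappa/2}\Phi''$, so $\varphi\ge(1-\kappa)e^{\kappa/2}\Phi$. By (B1), $8\Phi\ge\xi^2e^{-\xi/12}$. Write

$$V=\int_0^\xi\tfrac t2e^{-t/2}dt+\Lambda\xi^2e^{-\xi/2}.$$

For $\xi\ge0$ the integrand is at most $2\Phi'(t)$, so $V\le(2+8\Lambda)\Phi$. For $-\kappa\le\xi\le0$,

$$V\le(\tfrac14+\Lambda)e^{\kappa/2}\xi^2\le(2+8\Lambda)e^{\kappa/2}\Phi.$$

In both cases $V\le(8\Lambda+2)\varphi/(1-\kappa)$, and (B3) proves the lemma. ∎

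*Proof of Theorem 2(a).* For $0\le\epsilon\le(1-\kappa)(2-3\kappa)/10$, Lemma 1 and Eq. (6) give

$$E-E_C\ge\Big[1-\frac{\epsilon(4\Lambda+1)}{1-\kappa}\Big]X\ge0.08\,X.\tag{B4}$$

A ground state thus has $X=0$ and belongs to the family (7). Since $\epsilon\gamma>0$, Eq. (A2) forces $\sin\theta=0$. ∎

## Appendix C: Nearly equal couplings

Throughout this appendix $\beta_m\in J$. Constants depend only on $J$, and not on $L$ or the state.

Decompose $u_K=\alpha_+(K)u_++\alpha_-(K)u_-+r_K$ by requiring $\int u_\pm^3r_K\,dy=0$. With $t=e^{-3\kappa/4}<1$, this means

$$\alpha_\pm+t\alpha_\mp=e^{-3(K\mp K_0)^2/16}.$$

Summing over $K$ gives $\psi_\sigma=\psi^0_\sigma+r_\sigma$, where $\psi^0_\sigma=A^+_\sigma(x)u_++A^-_\sigma(x)u_-$. Define

$$z_\sigma=A^+_\sigma\bar A^-_\sigma,\qquad N_\sigma=|A^+_\sigma|^2+|A^-_\sigma|^2,\qquad S=2\sum_\sigma\langle|z_\sigma|^2\rangle.$$

On the family (7), $S=\sin^2\theta$. The following lemma extends Eq. (A2) to arbitrary states.

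**Lemma 2.** *For every state,* $\;I_{\uparrow\uparrow}+I_{\downarrow\downarrow}-2=\gamma S+O(X+\sqrt{XS})$.

*Step 1: pointwise bounds.* Put

$$\omega(x)=\int dy\,\big[\,|r_\uparrow|^2+|r_\downarrow|^2+(\rho-\rho_*)^2\big].$$

The map $K\mapsto r_K\in L^2(dy)$ is smooth and bounded, and vanishes at $\pm K_0$. By Appendix A, $\|r_K\|_2^2\le C\varphi(K)$. Parseval's identity gives $\langle\omega\rangle\le CX$.

Each $A_\sigma^\pm(x)$ is the integral of $\psi_\sigma(x,\cdot)$ against a fixed combination of $u_+^3$ and $u_-^3$. Hence

$$|A^\pm_\sigma|^4\le C\int\rho^2dy\le C(1+\omega).$$

We also have $\int|r_\sigma|^4dy\le C\omega$. For $\omega\ge1$ this follows from the last display. For $\omega\le1$ it follows from $|r_\sigma|^2\le C+2|\rho-\rho_*|$, which implies $|r_\sigma|^4\le C[\,|r_\sigma|^2+(\rho-\rho_*)^2]$.

Next, $\partial_x\psi_\sigma=i(y+2\partial_y)\psi_\sigma$ and $(y+2\partial_y)u_\pm=\pm K_0u_\pm$. Integration by parts in $y$ shows that

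$$D^\pm_\sigma=(A^\pm_\sigma)'\mp iK_0A^\pm_\sigma$$

is the integral of $r_\sigma$ against a fixed Schwartz function. Thus $|D^\pm_\sigma|^2+|D^\pm_\sigma|^4\le C\omega$.

Where $\omega\ge1$, every quartic expression in $A,D,r$ used below is $O(\omega)$. Where $\omega\le1$, the $A$'s are bounded.

*Step 2: approximate orthonormality.* By Step 1, $\sum_\sigma|\psi^0_\sigma|^2-\rho_*$ has norm $O(\sqrt\omega)$ in $L^2(dy)$. Put $\zeta=z_\uparrow+z_\downarrow$. Linear independence of $u_+^2,u_-^2,u_+u_-$ gives

$$\sum_\sigma|A^\pm_\sigma|^2=1+O(\sqrt\omega),\qquad\mathrm{Re}\,\zeta=O(\sqrt\omega).$$

For $z$ equal to $z_\uparrow$, $z_\downarrow$ or $\zeta$, we have $(z^2)'=4iK_0z^2+O(\omega+|z|\sqrt\omega)$. Averaging gives

$$\langle z^2\rangle=O\big(X+\sqrt{X\langle|z|^2\rangle}\big).\tag{C1}$$

Since $|\zeta|^2=2(\mathrm{Re}\,\zeta)^2-\mathrm{Re}\,\zeta^2$, it follows that $\langle|\zeta|^2\rangle\le CX$.

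Let $M$ be the $2\times2$ matrix with rows $(A^+_\sigma,A^-_\sigma)$. We have shown that $\langle\mathrm{tr}(M^\dagger M-1)^2\rangle\le CX$. The matrix $MM^\dagger$ has the same eigenvalues as $M^\dagger M$, and its diagonal entries are $N_\sigma$. Therefore

$$\langle(N_\sigma-1)^2\rangle\le CX.\tag{C2}$$

*Step 3: the interaction.* Expand $\int|\psi_\sigma|^4dy$ in $r_\sigma$. In the linear term, the parts proportional to $u_\pm^3$ vanish by construction. The other parts contain both $A_\sigma^+$ and $A_\sigma^-$, so they are $O(\omega+|z_\sigma|\sqrt\omega)$. Higher terms are $O(\omega)$. The leading term is, with the index $\sigma$ dropped,

$$\int|\psi^0|^4dy=N^2+4tN\,\mathrm{Re}\,z+2\gamma|z|^2+2e^{-\kappa}\mathrm{Re}\,z^2 .$$

Averaging and using (C1) and (C2),

$$I_{\sigma\sigma}=2\langle N_\sigma+2t\,\mathrm{Re}\,z_\sigma\rangle-1+2\gamma\langle|z_\sigma|^2\rangle+O(X+\sqrt{XS}).$$

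The first average is the sum over $K$ of $|c_\sigma(K)|^2$ times

$$\alpha_+^2+\alpha_-^2+2t\alpha_+\alpha_-=e^{-3(K\mp K_0)^2/8}+(1-t^2)\alpha_\mp^2 .$$

This function is bounded and equals $1+O((K\mp K_0)^2)$ near $\pm K_0$, so it is $1+O(\varphi)$. The average is therefore $1+O(X)$, and the lemma follows. ∎

*Proof of Theorem 2(b).* Here $\epsilon\gamma>0$ and $|\gamma|<1$. For sufficiently small $\epsilon/\gamma$, Eq. (6) and Lemma 2 give

$$E-E_C\ge X+\tfrac14\epsilon\gamma S-C|\epsilon|(X+\sqrt{XS})\ge\tfrac12X+\tfrac18\epsilon\gamma S .$$

Thus $E\ge E_C$. Equality requires $X=S=0$, which is Eq. (7) with $\sin\theta=0$. ∎

*Proof of Theorem 3.* The upper bound is the energy of (7) at $\theta=\pi/2$. For the lower bound, put

$$Y=\tfrac12\sum_\sigma\big\langle(|A^+_\sigma|^2-|A^-_\sigma|^2)^2\big\rangle.$$

By (C2), $S=\frac12\sum_\sigma\langle N_\sigma^2\rangle-Y=1-Y+O(X+\sqrt X)$. For small $|\epsilon|$ it follows that

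$$E-E_C-\tfrac14\epsilon\gamma\ge X+\tfrac14|\epsilon\gamma|Y-C|\epsilon|(X+\sqrt X)\ge\tfrac12X+\tfrac14|\epsilon\gamma|Y-C'\epsilon^2 .$$

This is the lower bound. If the left side is nonpositive, then $X=O(\epsilon^2)$ and $Y=O(|\epsilon/\gamma|)$. Steps 1 and 2 then give the stated estimates. ∎

## Appendix D: A sum rule and the uniform state

Odd pseudopotentials do not act on identical bosons. This gives sum rules, equivalent to the self-duality of the structure factor [13]. Reference [10] uses a duality of this kind to obtain the sharp bulk constant 1.1596. We need only an elementary version, which gives 1.155 but also controls small momenta.

For one component, let $G(a,q)=\sum_Kc(K+q)\bar c(K)e^{-iaK}$. For a polynomial $P$, define

$$\mathcal Q[P]=\pi^{-1/2}\sum_q\int da\;e^{-z/2}P(z)\,|G(a,q)|^2,\qquad z=2a^2+q^2/2 .$$

Integrating over $a$ gives a sum of the form (3) with a modified kernel, and $\mathcal Q[1]=I$. Let $w_j(p,q)$ be the kernel for the Laguerre polynomial $L_j$. The Laguerre generating function gives

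$$\sum_jt^jw_j=(1-t^2)^{-1/2}\exp\Big[-\frac{1-t}{1+t}\frac{p^2}4-\frac{1+t}{1-t}\frac{q^2}4\Big].$$

For odd $j$, $w_j$ is therefore antisymmetric under $p\leftrightarrow q$. The product of coefficients in (3) is symmetric, so $\mathcal Q[L_j]=0$. Hence $I=\mathcal Q[P]$ for

$$P=1+\tfrac7{40}L_1-\tfrac1{50}L_3,\qquad600P=2(z-7.5)^2(z+6)+18-1.5z.$$

This polynomial is nonnegative for $z\ge0$. That is clear for $z\le12$, and for $z>12$ the first term exceeds $40z$.

Keeping only $q=0$ gives

$$I\ge\sum_{K,K'}w(K-K')|c(K)|^2|c(K')|^2,\tag{D1}$$

where $w$ is the Fourier transform of $\pi^{-1/2}e^{-a^2}P(2a^2)$. This is an even probability density with second moment $0.355$. Consequently $w$ is positive definite, and

$$w(p)\ge1-0.1775p^2,\qquad\int w\,dp=2\sqrt\pi P(0)=2\sqrt\pi\times1.155.$$

In particular $I\ge1-0.355\,T$. For $\beta\le2.8$ we obtain $T+\beta I\ge\beta+0.006\,T$, and so $E_1(\beta)=\beta$.

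*Proof of Theorem 4.* For a fixed state, $E-E_U$ is affine in $(\beta,\beta_m)$. At each vertex it is positive unless the state is uniform. This is immediate at $(0,0)$, follows from the preceding bound at $(5.6,0)$, and follows from (B4) with $\kappa=0$ at $(2,2)$ and $(2.2,2)$. It therefore holds on the convex hull.

For $\beta_m>2$, $E_U-E_C=e^\kappa-1-\kappa>0$. ∎

## Appendix E: Separation and stripes

*Proof of Theorem 5.* Take a normalized $f$ of period $L$. On a ring of length $2jL$, let $f_\uparrow=\sqrt2f$ on one half and $f_\downarrow=\sqrt2f$ on the other. Cut both off smoothly over a unit length and renormalize. By Eq. (4), the energy is $T+\beta I+O(1/j)$. Hence $E_0\le E_1(\beta)$ for every $\beta_m$.

Conversely, take any pair $f_\uparrow,f_\downarrow$ of period $L$, and set

$$f=(f_\uparrow+e^{ikx}f_\downarrow)/\sqrt2,\qquad k=2\pi/(jL),\quad j\ge3.$$

This function is normalized and has period $jL$. Its pair amplitude (4) is $\frac12(F_{\uparrow\uparrow}+2F_{\uparrow\downarrow}+F_{\downarrow\downarrow})$, evaluated with $e^{ikx}f_\downarrow$ in place of $f_\downarrow$. The three terms have frequencies $0,k,2k$ modulo $2\pi/L$, so they are orthogonal. Letting $j\to\infty$,

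$$E_1(\beta)\le\tfrac12(T_\uparrow+T_\downarrow)+\tfrac\beta4(I_{\uparrow\uparrow}+I_{\downarrow\downarrow}+4I_{\uparrow\downarrow}).$$

The right side is $E$ at $\beta_m=2\beta$.

This bound and Appendix D give $E\ge\beta$ at $(0,0)$, $(2,2)$ and $(2.8,5.6)$. Since $E-\beta$ is affine in the couplings, the same holds on the segments joining them. Thus $E\ge E_1(\beta)$ along the whole curve $\beta_m=\beta_s(\beta)$, and

$$E\ge E_1(\beta)+\tfrac12(\beta_m-\beta_s)I_{\uparrow\downarrow}.$$

This proves $E_0=E_1$ for $\beta_m\ge\beta_s$. For $\beta_m>\beta_s$ it also shows that $I_{\uparrow\downarrow}\to0$ along minimizing sequences.

Suppose that, along a subsequence, a fixed positive fraction of the intervals $[x_0,x_0+\ell]$ carries mass above $\eta$ in both components. By Markov's inequality we can choose such $x_0$ so that

$$\sum_\sigma\int e^{-|x-x_0|}(|f_\sigma|^2+|f_\sigma'|^2)\,dx\le C,\qquad\iint e^{-|x-x_0|}\rho_\uparrow\rho_\downarrow\,dx\,dy\to0.$$

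Translate $x_0$ to the origin. A further subsequence of each $f_\sigma$ converges locally uniformly to a nonzero limit. The representation

$$\psi_\sigma(x,y)=\pi^{-5/8}\int e^{iy(x-x')-(x-x')^2}f_\sigma(x')\,dx'$$

shows that the $\psi_\sigma$ converge pointwise to nonzero real-analytic functions. By Fatou's lemma their product vanishes identically, which is impossible. ∎

*Proof of Theorem 6.* For $b>0$, take the Thomas–Fermi profile (cf. Ref. [4])

$$\nu_b(K)=\frac{3(R_b^2-K^2)_+}{4R_b^3},\qquad R_b=(3\sqrt\pi\,b\beta)^{1/3}.$$

It satisfies $\int\nu_b=1$, $\int K^2\nu_b=R_b^2/5$ and $2\sqrt\pi\,b\beta\int\nu_b^2=2R_b^2/5$.

First let $b=1.155$. Equation (D1) and the positive definiteness of $w$ give

$$T+\beta I\ge\sum_K|c(K)|^2\big[K^2+2\beta(w*\nu_b)(K)\big]-\beta\int\nu_b\,(w*\nu_b).$$

The Lipschitz constant of $\nu_b$ is $O(R_b^{-2})$, so $2\beta\,w*\nu_b=(R_b^2-K^2)_++O(R_b)$ uniformly in $K$. Therefore

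$$E_1(\beta)\ge\tfrac35R_{1.155}^2-O(\beta^{1/3}).\tag{E1}$$

For the striped state, take $c_\sigma\propto\sqrt{\nu_{b'}}$, supported on $d\mathbb Z$ for $\uparrow$ and on $d(\mathbb Z+\frac12)$ for $\downarrow$. Let

$$\vartheta_3=\sum_je^{-d^2j^2/4},\qquad\vartheta_2=\sum_je^{-d^2(j+1/2)^2/4},\qquad b'=\frac d{4\sqrt\pi}\,\vartheta_3(\vartheta_3+\alpha\vartheta_2).$$

For each allowed pair $p,q$, the sum over $K$ in Eq. (3) is $(1+o(1))\,d\int\nu_{b'}^2$ as $\beta\to\infty$. By Hölder's inequality it is $O(\int\nu_{b'}^2)$ uniformly in $p,q$. Dominated convergence gives

$$I_{\sigma\sigma}\sim d\,\vartheta_3^2\int\nu_{b'}^2,\qquad I_{\uparrow\downarrow}\sim d\,\vartheta_2\vartheta_3\int\nu_{b'}^2.$$

Also $T_\sigma\sim R_{b'}^2/5$, so $E\sim\frac35R_{b'}^2$.

Choose $d^2=14.4\pi$. Then $d/(4\sqrt\pi)=\sqrt{0.9}<0.9487$, $\vartheta_3<1.0001$ and $\vartheta_2<0.1184$. For $\alpha\le1.83$ this gives $b'<1.1546<1.155$. Comparison with (E1) completes the proof. ∎
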